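\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{ilist}
 {\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt,leftmargin=28pt]}
 {\end{enumerate}}

\def\bC{\mathbb{C}}\def\bP{\mathbb{P}}\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}\def\bV{\mathbb{V}}\def\bZ{\mathbb{Z}}
\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}\def\fc{\mathfrak{c}}\def\fg{\mathfrak{g}}
\def\fl{\mathfrak{l}}\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}\def\fv{\mathfrak{v}}\def\fz{\mathfrak{z}}
\def\sfa{\mathsf{a}}\def\sfm{\mathsf{m}}\def\sfn{\mathsf{n}}\def\sfw{\mathsf{w}}
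\def\bi{\mathbf{i}}\def\e{\varepsilon}
\def\olB{\overline B}\def\ddb{\partial\overline\partial}
\def\Gr{\mathrm{Gr}}\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}}
\def\End{\mathrm{End}}\def\Stab{\mathrm{Stab}}
\def\rmax{\widetilde{\max}}\def\hFS{h_{\mathrm{FS}}}

\begin{document}
\title[Extension of Hodge norms]
{Plurisubharmonic and real analytic extension of Hodge norms at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Griffiths bundle of a period map carries a Hodge norm along each boundary stratum. Robles showed that, near a fibre $A$ of the Satake--Baily--Borel completion, the norms of the strata meeting $A$ are restrictions of one continuous function $h$. For hermitian period domains her function is smooth and $-\log h$ is plurisubharmonic; in general it has neither property. We show that each property can always be achieved. There is a real analytic extension that is constant on the fibres of the completion, and there is a H\"older continuous plurisubharmonic extension. The second comes from a global semipositive metric, and becomes smooth on a generically finite cover. Both recover the norms along every stratum with the weight filtration of $A$. A family of elliptic surfaces shows that such an extension cannot in general be both $\cC^2$ and plurisubharmonic, although it can be when $A$ lies in a stratum of codimension one.
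\end{abstract}
\maketitle

\section{Introduction}

Let $\olB$ be a smooth connected projective variety with a simple normal crossing divisor $Z=\bigcup Z_i$. Suppose that $B=\olB\setminus Z$ carries an effective, polarized, integral variation of Hodge structure $\bV$ of weight $\sfn$, with unipotent local monodromy and period map $\Phi:B\to\Gamma\backslash D$. Set $Z_I=\bigcap_{i\in I}Z_i$ and $Z_I^*=Z_I\setminus\bigcup_{j\notin I}Z_j$. A \emph{stratum} is a connected component of some $Z_I^*$; this includes $Z_\emptyset^*=B$. Along a stratum, the weight-graded quotients of the limiting mixed Hodge structures form polarized variations. They define a Hodge metric on the restriction to that stratum of the Griffiths bundle
\[
  \Lambda \ = \ \det(\cF^1)\otimes\cdots\otimes\det(\cF^\sfn)\,,
\]
where the $\cF^p\to\olB$ are the extended Hodge bundles. (A power of $\Lambda$ is isometric to a power of the bundle called $\Lambda$ in \cite{GGR,Rob23}.)

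Green, Griffiths and Robles \cite{GGR} constructed a topological completion $\Phi'_{\mathrm{SBB}}$, of Satake--Baily--Borel type, of the Stein factorization of $\Phi$. Its algebraic structure is due to Bakker, Filipazzi, Mauri and Tsimerman.

\begin{theorem}[{\cite[Corollary 1.3]{BFMT}}]\label{T:bfmt}
The bundle $\Lambda$ is semiample. Thus there is a morphism $\pi:\olB\to P\subsetneq\bP^d$, with connected fibres and normal image $P$, such that $\Lambda^{\otimes\sfa}=\pi^*\cO(1)$ for some $\sfa\ge1$.
\end{theorem}

A curve is contracted by $\pi$ exactly when the graded Hodge structures are locally constant along it. So $\pi$ and $\Phi'_{\mathrm{SBB}}$ have the same fibres. Below, a \emph{fibre} is a fibre of $\pi$, and neighborhoods $X$ of a fibre $A$ are unions of fibres. Having trivialized $\Lambda^{\otimes\sfa}|_X$, we identify a metric on $\Lambda$ with the function $h$ for which $h^\sfa$ is the norm-squared of the trivialization. The metric is \emph{semipositive} if $-\log h$ is plurisubharmonic (psh). Our starting point is the following theorem.

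\begin{theorem}[{\cite[Theorem 1.8]{Rob23}}]\label{T:rob}
Every fibre $A$ has a neighborhood carrying a continuous function $h$ that is smooth on strata, is constant on fibres, and is a multiple of the Hodge norm-squared on each stratum meeting $A$.
\end{theorem}

When $D$ is hermitian, this $h$ is smooth and $-\log h$ is psh \cite[Theorem 4.1]{Rob23}. Both properties can fail for Hodge numbers $(2,*,2)$, even when $A$ lies in a stratum of codimension one \cite{Rob25}. We ask how much of the hermitian picture is restored by a better choice of extension.

\subsection{Extension of Hodge norms}

Let $N_i$ be the logarithm of the monodromy about $Z_i$. The \emph{type} of a point $b\in Z_I^*$ is the Jordan type of $N_b=\sum_{i\in I}N_i$. Let $\olB=Y_1\sqcup\cdots\sqcup Y_r$ be the partition by type. Each $Y_j$ is a union of strata, and also a union of fibres. Suitably normalized, the Hodge metrics of its strata form a continuous metric $h_j$ on $\Lambda|_{Y_j}$ (\S\ref{S:metric}).

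Given a fibre $A\subset Y_j$, write $Y=Y_j\cap X$ and $h_Y=h_j|_Y$. For small $X$, the set $Y$ is closed in $X$, and consists of the points that have the same weight filtration as $A$ (Lemma \ref{L:types}). It contains the trace on $X$ of every stratum meeting $A$. Unlike the union of those strata, its formation commutes with blowing up the boundary.

\begin{theorem}\label{T:main}
Every fibre $A$ has a neighborhood $X$ with the following properties.
\begin{ilist}
\item The function $h_Y$ extends to a real analytic $h:X\to\bR_{>0}$ that is constant on fibres.
\item The function $h_Y$ extends to a H\"older continuous $h:X\to\bR_{>0}$, smooth on strata and constant on fibres, such that $-\log h$ is psh on all of $X$.
\item If $A$ lies in a stratum of codimension one, then a single extension satisfies both \textup{(i)} and \textup{(ii)}.
\end{ilist}
\end{theorem}

\noindent Each of (i) and (ii) implies Theorem \ref{T:rob}. The three parts are proved in \S\ref{S:an}, \S\ref{S:psh} and \S\ref{S:one}, respectively. The hypothesis in (iii) cannot be dropped.

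\begin{theorem}\label{T:eg}
There is a variation with Hodge numbers $(2,5,2)$ on a threefold, coming from a family of elliptic surfaces, and a fibre $A$, such that $-\log h_Y$ has no psh extension of class $\cC^2$ to any neighborhood of $A$.
\end{theorem}

\noindent The example is constructed in \S\ref{S:eg}.

\subsection{Global extension}

Theorem \ref{T:main}(ii) follows from a global statement that treats all types at once. The statement also shows that the obstruction of Theorem \ref{T:eg} disappears on a cover. By an \emph{alteration} we mean a generically finite surjection $f:\olB{}'\to\olB$, with $\olB{}'$ smooth and projective, and $f^{-1}(Z)$ a simple normal crossing divisor.

\begin{theorem}\label{T:global}
Let $K_j\subset Y_j$, $1\le j\le r$, be compact sets. There is a H\"older continuous semipositive metric $h$ on $\Lambda\to\olB$ with the following properties.
\begin{ilist}
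\item For every $j$, the restriction of $h$ to $K_j$ is a constant multiple of $h_j$.
\item The metric is smooth on strata, and $h^\sfa$ is pulled back from $P$.
\item For every $k\le\infty$ there is an alteration $f_k$, independent of the $K_j$, such that $f_k^*h$ is of class $\cC^k$. If $k<\infty$, then $f_k$ may be taken finite and \'etale over $B$.
\end{ilist}
\end{theorem}

\noindent One cannot take $K_j=Y_j$ unless $Y_j$ is closed, because $h_j$ blows up along $\overline{Y_j}\setminus Y_j$ (Lemma \ref{L:pot}). Types and Hodge metrics are compatible with alterations, so we obtain the hermitian conclusion for arbitrary $D$:

\begin{corollary}
After a single alteration of $\olB$, every fibre has a neighborhood on which $h_Y$ has a smooth extension $h$, constant on fibres, with $-\log h$ psh.
\end{corollary}

\subsection{Discussion}

Theorem \ref{T:rob} was motivated by the search for pseudoconvex neighborhoods of $A$. Such neighborhoods are now supplied by Theorem \ref{T:bfmt}, but that theorem does not extend the Hodge norms, which need not be smooth functions on the singular space $P$.

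\begin{remark}[Related work]
Coman, Guedj and Zeriahi \cite{CGZ} extend singular semipositive metrics from subvarieties of projective space, without control of regularity. Collins and Tosatti \cite{CT} extend K\"ahler currents with analytic singularities from submanifolds, and \cite[\S6]{DRWXZ} has a H\"older version. We borrow from this circle of ideas the combination of resolution of singularities with gluing in the style of Richberg \cite{Ric}. Our situation differs in that the subvariety is singular, the metric is only semipositive, and we need an explicit form for the extension. The normalization of the Hodge metrics is Kato's \cite{Kato}. The flat filtrations used throughout come from \cite{GGR}, and also underlie \cite{Rob23}.
\end{remark}

\begin{remark}[What is not proved]
We do not know whether the extension in Theorem \ref{T:main}(ii) can always be made $\cC^1$ on $X$ itself. Also, Theorem \ref{T:eg} uses strata of $Y$ that do not meet $A$. It does not exclude a smooth psh extension from the smaller union of strata in Theorem \ref{T:rob}.
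\end{remark}

\section{Preliminaries and review}

We review limiting mixed Hodge structures in \S\ref{S:lmhs}, and describe the sets $Y_j$ in \S\ref{S:types}. The metrics $h_j$ are studied in \S\S\ref{S:metric}--\ref{S:pot}. Let $V$ be a stalk of $\bV$, and set $\fg=\End(V_\bC)$.

\subsection{Limiting mixed Hodge structures}\label{S:lmhs}

See \cite{Sch,CK,CKS,Kas} for the following facts. Set $\ell(t)=(\log t)/2\pi\bi$. In a chart centered at $b\in Z_I^*$, with $Z_i=\{t_i=0\}$, the period map lifts to
\begin{equation}\label{E:lift}
  x \ \mapsto \ \exp\Big(\sum_{i\in I}\ell(t_i)N_i\Big)\cdot F(x)\,,
\end{equation}
with $F(x)$ holomorphic on the whole chart. All elements of the open cone spanned by the $N_i$ have the same weight filtration $W(b)$, and hence the same Jordan type. The pair $(W(b),F(b))$ is the limiting mixed Hodge structure. Over a smooth subvariety of a stratum on which the normal bundles of the $Z_i$ have been trivialized, these structures form an admissible, graded-polarized variation. Its limit at a deeper point is the limiting mixed Hodge structure there, up to the action of $\exp(\sum\bC N_i)$.

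The Deligne splitting $V_\bC=\bigoplus V^{p,q}$ of a mixed Hodge structure $(W,F)$ induces a splitting $\fg=\bigoplus\fg^{p,q}$. It also defines conjugate filtrations
\begin{equation}\label{E:U}
  U_k \ = \ \bigoplus_{p\le k}V^{p,q}\,,\qquad
  \overline{U}_k \ = \ \bigoplus_{q\le k}V^{p,q}\,.
\end{equation}
Up to indexing, $\overline U$ is the filtration $F_\infty$ of \cite{GGR,Rob23}.

\begin{theorem}[{\cite[\S4]{GGR}, cf.~\cite[\S2.2]{Rob23}}]\label{T:ggr}
Every fibre $A$ has a neighborhood $X$ such that $\bV|_{B\cap X}$ carries flat filtrations $W$ and $U$ which, at each $b\in A$, are the weight filtration and the filtration \eqref{E:U} of the limiting mixed Hodge structure.
\end{theorem}

We always shrink $X$ so that it is covered by charts centered on $A$. The $N_i$ act trivially on $\Gr^W\bV$, which therefore extends to a local system on $X$. This local system has a flat Hodge structure $F_U^p\,\Gr_k^W=\overline U_{k-p}\,\Gr^W_k$, equal to the limiting one along $A$.

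\subsection{Types}\label{S:types}

The type is constant on strata, and by Theorem \ref{T:ggr} it is constant on fibres. Number the types so that the dimension of the conjugacy class in $\fg$ does not increase with $j$. Then the closure of the $j$th class contains no class of type $<j$, and $B\subset Y_r$. If $x$ is near $b$, then $N_x$ lies in the closure of the class of $N_b$. So $Y_{\le j}=Y_1\cup\cdots\cup Y_j$ is closed. We put $S_j=\pi(Y_j)$; the $S_{\le j}$ are closed subvarieties of $P$.

\begin{lemma}\label{L:types}
If $A\subset Y_j$, then $Y=Y_j\cap X$ is closed in $X$ and equals $\{x\in X: W(x)=W\}$.
\end{lemma}

\begin{proof}
Every point of $X$ has type $\ge j$, so $Y=Y_{\le j}\cap X$ is closed. The weight filtration determines the type. Conversely, let $x\in Y$ lie in a chart centered at $b\in A$. Then $N_x\in W_{-2}\fg$ is conjugate to $N_b$. Its orbit under $\Stab(W)$ has dimension at least
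\[
  \dim W_0\fg-\dim\ker(\ad\,N_b) \ = \ \dim W_{-2}\fg\,.
\]
So $N_x$ and $N_b$ both lie in the dense orbit in $W_{-2}\fg$, and $W(x)=W$.
\end{proof}

\subsection{The Hodge metrics}\label{S:metric}

The Griffiths line of an integral Hodge structure $H$ of weight $k$ is $\bigotimes_p(\det H^{p,k-p})^{\otimes p}$. For $s$ in this line, $s\otimes\bar s$ lies in $(\det H_\bC)^{\otimes k}$, which is normed by the lattice. Following \cite[\S1]{Kato}, set $\|s\|^2=|s\otimes\bar s|$. This differs from the norm defined by a polarization only by a power of the discriminant of the polarization. Applying the definition to the $\Gr^{W(b)}_kV$, $b\in Y_j$, gives the metric $h_j$. It is a constant multiple of the usual Hodge metric on each stratum, and is compatible with pull-back under alterations. We will use Griffiths' theorem that, on a period domain, the curvature of this metric is positive on nonzero horizontal vectors \cite[\S7]{Gri}.

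For $x\in Y$, the pair $(W,F(x))$ is a mixed Hodge structure with the same graded quotients as the limiting one. The numbers $\dim F^p(x)\cap W_k$ are upper semicontinuous, and their sum over $p\ge1$ is $\frac12\sum_{l\le k}l\dim\Gr^W_l$. So they are locally constant on $Y$. It follows that $\Gr^WF(x)$, and with it $h_j$, is continuous on $Y$. On the closure in $Y$ of a stratum in $Z_J^*$, the $\Gr^WF(x)$ form a variation of Hodge structure, polarized by means of $\sum_{i\in J}N_i$.

\subsection{Descent to $P$}\label{S:pot}

Let $\hFS$ be the Fubini--Study metric on $\cO(1)$, and $\omega=-\bi\ddb\log\hFS$ its curvature. Recall that $u$ is \emph{$\omega$--psh} if $e^{-u}\hFS$ is semipositive. Define $u_j$ by
\[
  h_j^\sfa \ = \ e^{-u_j}\,\pi^*\hFS\,.
\]
A group is \emph{neat} if the eigenvalues of each of its elements generate a torsion-free group. The congruence subgroups of level $\ge3$ are neat.

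\begin{lemma}\label{L:pot}
The function $u_j$ descends to a continuous function on $S_j$ that tends to $-\infty$ at $S_{<j}$. If $\Gamma$ is neat, then $u_j\circ\nu$ is smooth and $\nu^*\omega$--psh for every holomorphic map $\nu:T\to S_j$ from a complex manifold.
\end{lemma}

\begin{proof}
By Theorem \ref{T:ggr} the metric $h_j$ is flat along each fibre. So $u_j$ is pluriharmonic, and therefore constant, on fibres. As $\pi$ is proper, $u_j$ descends continuously.

Let $b\in Y_{<j}$ lie in the closure of a stratum of type $j$, and let $W'$ be the weight filtration of that stratum. Then $-\log h_j$ extends to a psh function on the closure of the stratum near $b$ \cite[Theorem 1.1]{FF}. On a disc through $b$ that otherwise lies in the stratum, Schmid's estimates \cite{Sch} give $h_j\asymp(-\log|t|)^e$, with
\[
  e \ = \ \tfrac12\sum_{k,l}(l-k)^2\dim\Gr^{W(b)}_l\Gr^{W'}_kV\,.
\]
Since $W(b)\ne W'$, we have $e>0$. So the psh extension is $-\infty$ at $b$, and upper semicontinuity gives the first assertion.

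The second assertion is local. Let $T$ be a small polydisc, and $A=\pi^{-1}(\nu(0))$. Resolving a component of $T\times_PY_j$ gives a connected manifold $T'$, a proper surjection $g:T'\to T$, and a lift $T'\to Y$ of $\nu\circ g$ with image in the closure of one stratum. After shrinking $T$ and passing to a component, $g^{-1}(0)$ is connected. The pull-back of $\Gr^W\bV$ to $T'$ is a polarized variation. Its monodromy lies in the monodromy group $\Gamma'$ of $\Gr^W\bV$ on $X$, which is countable and neat. Along $g^{-1}(0)$ the monodromy preserves a lattice and a polarized Hodge structure, so it is finite, and therefore trivial. Shrinking $T$ again, we obtain a single-valued period map $f$ on $T'$, with values in a coordinate ball.

We claim that $f$ descends to $T$. It factors through the Stein factorization of $g$. So, off an analytic subset of $T$, it has finitely many branches, and these are permuted transitively by analytic continuation. Two points of $g^{-1}(t)$ map to the same fibre of $\pi$, along which the graded Hodge structure is flat. Hence the values of two branches at $t$ differ by an element of $\Gamma'$. By Baire's theorem, continuation around a given loop takes a branch $f_0$ to $\gamma f_0$ for a single $\gamma\in\Gamma'$. Then $\gamma^mf_0=f_0$ for some $m\ge1$. By neatness, distinct eigenvalues of $\gamma$ have distinct $m$th powers, so $\gamma$ is a polynomial in $\gamma^m$. Thus $\gamma f_0=f_0$, and the claim follows from Riemann's extension theorem.

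The descended map is horizontal. So the Hodge metric on the period domain pulls back to a smooth semipositive metric $h'$ on $T$. The function $\log(\nu^*h_j/h')$ is continuous, and its pull-back to $T'$ is pluriharmonic. It is therefore pluriharmonic.
\end{proof}

\section{Plurisubharmonic extension}\label{S:psh}

In this section we prove Theorem \ref{T:global}. Theorem \ref{T:main}(ii) follows on taking $K_j$ to be a compact neighborhood of $A$ in $Y_j$. The metric is constructed in \S\S\ref{S:neat}--\ref{S:avg}, and the alterations in \S\ref{S:alt}.

We write $\rmax(x,y)$ for a regularized maximum. It is smooth, convex and nondecreasing in each variable, it commutes with adding a constant to both variables, and it equals $\max(x,y)$ when $|x-y|\ge1$. It preserves the class of $\omega$--psh functions.

\subsection{Neat monodromy}\label{S:neat}

Assume that $\Gamma$ is neat. We define H\"older continuous $\omega$--psh functions $v_0=0,v_1,\ldots,v_r$ on $\bP^d$. Given $v_{j-1}$, choose constants $C_j$ and $c_j$ so that
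\[
  v_{j-1}-C_j \ \le \ u_j-1 \ \hbox{ on } \pi(K_j)\,,\qquad
  c_j \ \le \ v_{j-1}-C_j-1 \ \hbox{ on } \bP^d\,.
\]
By Lemma \ref{L:pot}, the function $\rmax(u_j,c_j)$ equals $c_j$ near $S_{<j}$. Extend it by $c_j$ to $S_{\le j}$. Constants are $\omega$--psh, so Lemma \ref{L:pot} shows that this function satisfies the hypotheses of Lemma \ref{L:ext}. Let $\hat u_j$ be the extension to $\bP^d$ given by that lemma, and set
\[
  v_j \ = \ \rmax(\hat u_j\,,\,v_{j-1}-C_j)\,.
\]
Then $v_j=u_j$ on $\pi(K_j)$, and $v_j=v_{j-1}-C_j$ on $S_{<j}$. So $v_r-u_j$ is constant on $\pi(K_j)$ for every $j$. The metric defined by $h^\sfa=\pi^*(e^{-v_r}\hFS)$ is H\"older continuous and semipositive, and satisfies (i).

Let $\nu:T\to S_i$ be holomorphic. Then $\hat u_j\circ\nu$ is constant if $i<j$, is smooth by Lemma \ref{L:pot} if $i=j$, and is smooth by Lemma \ref{L:ext} if $i>j$. Hence
\begin{equation}\label{E:sm}
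  v_r\circ\nu \ \hbox{ is smooth.}
\end{equation}
This proves (ii).

The function $\hat u_r\circ\pi$ is smooth on $\olB$. For $j<r$, let $M_j\to\bP^d$ be the resolution of $S_{\le j}$ used in Lemma \ref{L:ext}. As $\pi(B)$ misses $S_{\le j}$, the map $\pi$ lifts to all these $M_j$ on some alteration $\olB{}'$ that is an isomorphism over $B$. Formula \eqref{E:log} then gives the following.
\begin{itemize}[leftmargin=28pt]
\item[$(*)$] On $\olB{}'$ the metric is locally a smooth function of the coordinates and of finitely many monomials $\prod|t_i|^{2b_i}$. The effective $\bQ$--divisors $\Delta=\sum b_iZ_i'$ that occur form a finite set, independent of the $K_j$. The support of each $\Delta$ is the set of points of type $\le j$, for some $j<r$.
\end{itemize}

\subsection{Arbitrary monodromy}\label{S:avg}

Let $B_1\to B$ be the Galois cover defined by the level three subgroup of $\Gamma$, with group $G$. Complete it to a $G$--equivariant alteration $f:\olB_1\to\olB$. The morphism $\olB_1\to P_1$ of Theorem \ref{T:bfmt} is the Stein factorization of $\pi\circ f$, and $P_1/G=P$. Apply \S\ref{S:neat} to the sets $f^{-1}(K_j)$, and take the geometric mean of the $G$--translates of the resulting metric. Its ratio to $(f^*\pi^*\hFS)^{1/\sfa}$ is constant on the fibres of $\pi\circ f$. So it descends to a metric $h$ on $\Lambda$ that satisfies (i), with $h^\sfa$ pulled back from $P$.

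The metric $h$ is H\"older continuous by Lemma \ref{L:holder}. It is semipositive on $B$, and so, being continuous, on $\olB$. Locally along a stratum, the normalization of $\olB$ in $B_1$ is the product of the stratum with a finite cover of a transverse polydisc. So the stratum lifts locally to the normalization, and hence to $P_1$. Now \eqref{E:sm} shows that $h$ is smooth on strata. Finally, $(*)$ holds on a model $\olB{}'$ of $B_1$ dominating the $G$--translates of the model given by \S\ref{S:neat}.

\subsection{Regularity on covers}\label{S:alt}

By Kawamata's covering theorem \cite[Theorem 17]{Kaw}, there is a finite alteration of $\olB{}'$ on which every $\Delta$ in $(*)$ becomes integral. The monomials are then smooth. This proves (iii) for $k=\infty$.

For $k<\infty$, let $\sfm$ be a multiple of three. Complete the level $\sfm$ cover of $B$ to an alteration of $\olB{}'$. It suffices to show that the nonzero coefficients of the pull-back of each $\Delta$ are at least $c\,\sfm$, with $c>0$ independent of $\sfm$. For then the monomials are $\cC^k$ once $\sfm$ is large.

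Let the support of $\Delta$ be the set of points of type $\le j$, and consider a component of its pull-back. The generic point of the component maps to a stratum of $\olB{}'$ with some index set $I$. Let $a_i>0$ be the order of $t_i$ along the component, for $i\in I$. The monodromy logarithm of the component is $N=\sum_Ia_iN_i$, which has type $\le j$. Set $I'=\{i\in I:b_i=0\}$. Then $\sum_{I'}N_i$ has type $>j$. An open cone is Zariski dense in its span, so the span of $\{N_i\}_{i\in I'}$ lies in the closure of the conjugacy class of $\sum_{I'}N_i$. Consequently $N$ is not in this rational subspace.

On the other hand $\exp N\equiv1$ modulo $\sfm$, so $(\dim V)!\,N\in\sfm\,\End(V_\bZ)$. The distance from $N$ to the subspace is therefore at least $c'\sfm$. Hence $\sum_{I\setminus I'}a_i\ge c''\sfm$, and the coefficient $\sum a_ib_i$ is at least $c\,\sfm$. The constants depend only on $\Delta$ and the stratum, and there are finitely many of each. \hfill\qed

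\section{Real analytic extension}\label{S:an}

In this section we prove Theorem \ref{T:main}(i). The extension is made invariant under a group containing both the monodromy and the factors $\exp(\ell(t_i)N_i)$ of \eqref{E:lift}, so that no logarithms appear. It is constructed in \S\S\ref{S:orbit}--\ref{S:dfn}, and shown to be constant on fibres in \S\ref{S:cnst}.

\subsection{An invariant function}\label{S:orbit}

Take $W$ and $U$ from Theorem \ref{T:ggr}. The group $M=\Stab(U)\cap\Stab(\overline U)\subset\mathrm{GL}(V_\bC)$ is defined over $\bR$, and preserves $W_k=\sum_pU_p\cap\overline U_{k-p}$. Its Lie algebra $\fm$ contains the ideal $\fl=U_{-1}\fg\cap\overline U_{-1}\fg$. Set
\[
  G' \ = \ M_\bR\cdot\exp(\fl)\,.
\]
The monodromy of $B\cap X$ lies in $M_\bR$, and the $N_i$ along $A$ lie in $\fl$.

Let $\cM$ be the set of filtrations $F$ such that $(W,F)$ is a mixed Hodge structure whose filtration \eqref{E:U} is $U$. In the splitting of any $F\in\cM$ we have
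\[
  \fm \ = \ \bigoplus_{p,q\le0}\fg^{p,q}\,,\qquad
  \fl \ = \ \bigoplus_{p,q<0}\fg^{p,q}\,.
\]
By \cite[(2.20)]{CKS} and its proof, the Deligne splitting is $G'$--equivariant on $\cM$, and every $F\in\cM$ is an $\exp(\fl)$--translate of an $\bR$--split one. Two $\bR$--split elements differ by an element of $M_\bR$. So $\cM$ is a $G'$--orbit in the flag manifold. Its tangent space at $F$ is $\bigoplus_{p<0,\,q\le0}\fg^{p,q}$, and a complement is
\[
  \fv_F \ = \ \bigoplus_{p<0<q}\fg^{p,q}\,.
\]
Thus $(F,\psi)\mapsto e^\psi F$, $\psi\in\fv_F$, is $G'$--equivariant, and is a real analytic local diffeomorphism along $\psi=0$.

Let $\cM'\supset\cM$ be the open set of those $F'\in\Stab(W)\cdot\cM$ for which $\Gr^WF'$ is a Hodge structure opposite to $U$. For $F'\in\cM'$, the isomorphisms $\Gr^p_{F'}\Gr^W_k\simeq\Gr^U_p\Gr^W_k$ identify the Griffiths lines of $\Gr^WF'$ and of $F_U$. Let $\kappa(F')$ be the ratio of the first norm-squared to the second. This positive real analytic function does not depend on the lattice, and so is $G'$--invariant.

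Writing $\psi_0$ for the component of $\psi$ in $\bigoplus_p\fg^{p,-p}$, define
\[
  \tilde\kappa(e^\psi F) \ = \ \kappa(e^{\psi_0}F)\,.
\]
This is a $G'$--invariant germ of real analytic function along $\cM$. Comparing tangent spaces, we see that $\cM'$ is given near $\cM$ by $\psi\in W_0\fg$. For such $\psi$, the filtrations $e^\psi F$ and $e^{\psi_0}F$ agree on $\Gr^W$. So $\tilde\kappa=\kappa$ on $\cM'$.

\subsection{Construction of $h$}\label{S:dfn}

In a chart centered at $b\in A$ we have $F(b)\in\cM$, so $\tilde\kappa(F(x))$ is real analytic near $b$. Changing the coordinates, the flat frame, or the center of the chart within $A$ multiplies $F(x)$ by a continuous $G'$--valued function. So these germs define a real analytic function $\tilde\kappa$ on a neighborhood of $A$.

The filtrations $\cF$ and $U$ of the extended bundle are opposite along $A$, and so on a small $X$. This identifies $\Lambda|_X$ with the flat Griffiths bundle of $F_U$. Let $h_U$ be the resulting flat metric, and set
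\[
  h \ = \ \tilde\kappa\cdot h_U\,.
\]
For $x\in Y$ we have $F(x)\in\cM'$ by \S\ref{S:metric}, and so $h|_Y=h_Y$.

\subsection{Constancy on fibres}\label{S:cnst}

The function $\log h_U$ is pluriharmonic, and hence constant on fibres. It remains to treat $\tilde\kappa$.

Partition $\olB$ into finitely many smooth, irreducible, locally closed subvarieties $\Sigma$ with the following properties: $\Sigma$ lies in a stratum; the normal bundles of the $Z_i\supset\Sigma$ are trivial on $\Sigma$; and $\Sigma\to\pi(\Sigma)$ is a submersion and a topological fibre bundle. The limiting mixed Hodge structures form an admissible variation on $\Sigma$, with Hodge filtration $F_x$. Let $C_x$ be the connected component through $x$ of the fibre of $\pi|_\Sigma$. Let $\fu_x\subset\fg$ be the complex Lie algebra of the algebraic monodromy group over $C_x$.

We use two consequences of the theorem of the fixed part \cite[\S5]{And}, \cite[\S6]{GK}: the algebra $\fu_x$ is a rational mixed Hodge substructure of $\fg$; and the lifted period map of $C_x$ takes values in one orbit of the complex algebraic monodromy group. By local triviality, the $\fu_x$ form a subvariation over $\Sigma$. If $x\in X$, then $C_x\subset X$, and so $\fu_x\subset\fm$.

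\begin{lemma}\label{L:split}
If $x\in\Sigma$ is sufficiently close to $A$, then $\fu_x=(\fu_x\cap F^0_x\fg)\oplus(\fu_x\cap U_{-1}\fg)$.
\end{lemma}

\begin{proof}
The sum is direct because $F_x$ is opposite to $U$, so we count dimensions. Take a smooth compactification of $\Sigma$ mapping to $\olB$, and cover the preimage of $A$ by finitely many polydiscs. Each meets $\Sigma$ in a connected set, on which the three dimensions are constant. Restrict to a disc that is centered over $A$ and otherwise lies in this set. Passage to the limit is an exact functor on admissible variations. So $\fu_x$ is a mixed Hodge substructure of $(\fg,W,F)$ for some $F\in\cM$, with $\dim\fu_x\cap F^0\fg=\dim\fu_x\cap F_x^0\fg$. A substructure is compatible with the Deligne splitting, and this gives the count.
\end{proof}

Work in a chart centered at $b\in A$, with the splitting of $F(b)$. Set $F'=F(x)$ and $\fu=\fu_x+\fl$. The filtrations $F_x$ and $F'$ differ by an element of $\exp(\fl)$, and this group preserves $\fu$ and $U$. So the derivative of $F(x)$ along $C_x$ is represented by an element of $\fu$. Moreover, by Lemma \ref{L:split}, the projection $\varpi:\fg\to U_{-1}\fg$ with kernel $F'^0\fg$ preserves $\fu$.

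Let $\fa=\bigoplus_{p<0}\fg^{p,0}$, and consider the $\bR$--linear map
\[
  \fa \ \to \ U_{-1}\fg/\fl\,,\qquad \xi \ \mapsto \ \varpi(\xi+\bar\xi)\,.
\]
At $x=b$ this is the inclusion. So it is injective on a neighborhood of $b$ that does not depend on $\Sigma$. It maps $\fu\cap\fa$ into $(\fu\cap U_{-1}\fg)/\fl$. Since $\fl\subset\fu\subset\fm$, these two spaces have the same dimension, and the first maps onto the second. Therefore
\[
  \fu \ \subset \ \fm_\bR+\fl+F'^0\fg\,.
\]
That is, the derivative of $F(x)$ along $C_x$ is tangent to the $G'$--orbit of $F(x)$. So, after shrinking $X$, the function $\tilde\kappa$ is constant on each $C_x\subset X$. A fibre is connected, and is a finite union of such sets. By continuity $\tilde\kappa$ is constant on it. \hfill\qed

\section{The codimension one case}\label{S:one}

Here we prove Theorem \ref{T:main}(iii). Let $N$ be the monodromy logarithm of the stratum containing $A$. If $N=0$, the variation extends to $X=Y$, and there is nothing to prove. So assume $N\ne0$. For small $X$, the set $Y=Z\cap X$ is a smooth divisor, and $N$ is a flat endomorphism over $B\cap X$. A psh function is constant on fibres by the maximum principle. So we need only a real analytic psh extension of $-\log h_Y$.

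\subsection{Three functions}

As in \cite{Rob23}, realize $\Lambda$ as the first Hodge bundle of $H=\bigotimes_p\bigwedge^{\mathrm{rk}\,\cF^p}V$. After a Tate twist, $H$ is effective of weight $\sfw$, with $h^{\sfw,0}=1$. Let $\langle u,v\rangle=\bi^\sfw Q(u,\bar v)$ be the hermitian form of the polarization. The operator $L=2\bi N$ is self-adjoint.

Fix a chart centered at $b\in A$, with $Y=\{t=0\}$, and use the splitting of $F=F(b)$. Let $e_0\in H^{\sfw,k}$ be a unit vector of $\Lambda_b$. Then $k\ge1$ and $L^{k+1}e_0=0$. The vector $L^ke_0$ spans $H^{\sfw-k,0}$, and the other $H^{p,0}$ vanish. Let $\fn$ be the intersection of $U_{-1}\fg$ with the Lie algebra of $\mathrm{Aut}(V_\bC,Q)$. Write
\[
  F(x) \ = \ e^{\xi}F\,,\quad \xi=\xi(x)\in\fn\,,\qquad\hbox{and}\qquad
  \sigma \ = \ e^\xi e_0\,.
\]
Then $e^{\ell(t)N}\sigma$ is a flat section of $\Lambda$ with $h_U$--norm one.

The norm-squared of $e^{\tau N}\sigma$ is $p(\mathrm{Im}\,\tau,\xi)$, where $p(y,\xi)=\langle e^{yL}\sigma,\sigma\rangle$. Along $A$ this is a polynomial in $y$ of degree $k$, with positive leading coefficient. As $A$ is compact, we may fix $R$ so large that, at every point of $A$, the largest root of $p=R$ satisfies $\partial p/\partial y>0$ and $e^{\bi yN}F\in D$. Continue this root to a real analytic function $y=y(\xi)$. Define
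\[
  g \ = \ \langle L^ke^{yL}\sigma,\sigma\rangle\,,\qquad
  \rho \ = \ |t|^2e^{4\pi y}\,,\qquad
  \delta \ = \ \|N \bmod E^{-1}\fg\|^2\,.
\]
The last is the quotient Hodge norm at the point $E=e^{\bi yN}F(x)\in D$.

Replacing $t$ by $te^f$ replaces $y$ by $y-\mathrm{Re}\,f/2\pi$. Under this change, or a change of flat frame, $E$ and $e^{\bi yN}\sigma$ are moved by a real isometry commuting with $N$, the latter up to a scalar of modulus one. So $g$, $\rho$ and $\delta$ are well-defined real analytic functions near $A$. On $Y$, horizontality forces $[\xi,N]=0$, and so $g=\langle L^k\sigma,\sigma\rangle$. Hence $g\,h_U$ restricts to a positive constant multiple of $h_Y$, cf.~\cite[\S3.4]{Rob23}.

\subsection{Local coordinates}

Let $\fz\subset\fn$ be the centralizer of $N$, and $\fc$ a bigraded complement. Then
\[
  \xi \ = \ \zeta+t\nu\,,
\]
with $\zeta\in\fz$ and $\nu\in\fc$ holomorphic. Choose a linear form $\lambda$ on $\fn$, with $\lambda(N)=1$, that vanishes on $\fc$ and in all bidegrees other than $(-1,-1)$. Replacing $t$ by $te^{2\pi\bi\lambda(\xi)}$, we arrange that $\lambda(\zeta)=0$. We have
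\begin{equation}\label{E:AdN}
  \Ad(e^{-\xi})N-N \ = \ t\,\frac{e^{-\ad\,\xi}-1}{\ad\,\xi}\,[\nu,N] \ \in \ U_{-2}\fg\,.
\end{equation}
So $\delta/\rho=q_\xi(\nu)$, where $q_\xi$ is a positive definite hermitian form on $\fc$ that is real analytic in $\xi$.

Fix a $(1,0)$ tangent vector at a point near $b$. Denote derivatives along it by dots, and the value on it of the Levi form of $f$ by $\cL f$. Set
\[
  \e^2 \ = \ |\dot t|^2+|t|^2\big(|\dot\zeta|^2+|\dot\nu|^2\big)\,.
\]
Let $\theta\in\fz\cap\ker\lambda$ be the component of $\dot\zeta$ in $\bigoplus_q\fg^{-1,q}$. Horizontality says that $\Ad(e^{-\xi})N\,d\ell(t)+e^{-\xi}de^\xi$ takes values in $\bigoplus_q\fg^{-1,q}$. With \eqref{E:AdN}, this gives
\begin{equation}\label{E:hor}
  e^{-\zeta}(e^\zeta)^{\textstyle\cdot} \ = \ \theta+O(\e)\,,\qquad
  \dot\xi \ = \ \dot\zeta+O(\e) \ = \ \theta+O(|\zeta|\,|\theta|+\e)\,.
\end{equation}
Below, $c$ and $C$ denote positive constants that do not depend on the point or the vector.

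\begin{lemma}\label{L:lower}
Near $b$ we have $\cL(-\log g)\ge-C\e^2$.
\end{lemma}

\begin{lemma}\label{L:upper}
For small $\alpha>0$, the function $\rho_\alpha=\rho\exp(\alpha\delta/\rho)$ satisfies $\cL\rho_\alpha\ge c\,\e^2$ near $b$, provided $|t|$ is small in terms of $\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(iii)}]
The function $\rho_\alpha$ is real analytic and vanishes on $Y$. Cover $A$ by finitely many of the neighborhoods in the lemmas. For small $\alpha$ and large $C'$, the function $-\log g+C'\rho_\alpha$ is psh near $A$. A constant multiple of $e^{-C'\rho_\alpha}g\,h_U$ is the desired extension.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:lower}]
Write $\sigma=e^\zeta e_0+t\sigma'$, with $\sigma'$ holomorphic in $(t,\zeta,\nu)$. For $j>k$ we have $L^je^\zeta e_0=0$, and so $\langle L^j\sigma,\sigma\rangle=|t|^2\langle L^j\sigma',\sigma'\rangle$. Setting $\beta=\langle L^k\cdot,\cdot\rangle$, we find that
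\[
  -\log g \ = \ -\log\beta(\sigma,\sigma)+|t|^2f(t,\zeta,\nu)
\]
with $f$ smooth. The Levi form of the last term is $O(\e^2)$. That of the first is at least $-\beta(\dot\sigma,\dot\sigma)/\beta(\sigma,\sigma)$.

By \eqref{E:hor}, $\dot\sigma=e^\zeta\theta e_0+O(\e)$. The components $\theta^{-1,q}$ vanish for $q>1$, because $\fz\subset W_0\fg$. For $q\le0$ they annihilate $L^ke_0$. So $\theta e_0\equiv z$ modulo $\ker L^k=\ker\beta$, where
\[
  z \ = \ \theta^{-1,1}e_0 \ \in \ H^{\sfw-1,k+1}\cap\ker L^{k+1}\,.
\]
By the Hodge--Riemann relations $\beta$ is negative definite on this space. The same holds, uniformly, on its translates by $e^\zeta$ for small $\zeta$. Therefore $-\beta(\dot\sigma,\dot\sigma)\ge c|z|^2-C|z|\e-C\e^2\ge-C''\e^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:upper}]
The differential of $(\tau,\xi)\mapsto e^{\tau N}e^\xi F$ at $(\bi y(0),0)$ maps $(\dot\tau,\theta)$ to a horizontal vector of $D$. As $\lambda(\theta)=0$, that vector is nonzero if $\theta\ne0$. By Griffiths' theorem, the Levi form of $-\log p(\mathrm{Im}\,\tau,\xi)$ is then positive on $(\dot\tau,\theta)$. Now $\log R-\log p$ and $y(\xi)-\mathrm{Im}\,\tau$ define the same hypersurface, and differ by a positive factor. Choose $\dot\tau$ so that $(\dot\tau,\theta)$ is complex tangent to this hypersurface. We conclude that the Levi form of $y$ at $\xi=0$ is positive on $\theta\neq0$. By \eqref{E:hor}, near $b$ we have
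\[
  \cL y \ \ge \ c|\dot\zeta|^2-C\e^2\,.
\]
Since $q_\xi$ is positive definite, we also have $\cL\,q_\xi(\nu)\ge c|\dot\nu|^2-C|\dot\zeta|^2-C\e^2$. So, for small $\alpha$, the function $\phi=4\pi y+\alpha q_\xi(\nu)$ satisfies $\cL\phi\ge c(|\dot\zeta|^2+|\dot\nu|^2)-C\e^2$.

Finally, $\rho_\alpha=|t|^2e^\phi$. For any $0<s\le1$ we have
\[
  e^{-\phi}\cL\rho_\alpha \ = \ |\dot t+t\dot\phi|^2+|t|^2\cL\phi
  \ \ge \ \tfrac s2|\dot t|^2+|t|^2\big(\cL\phi-s|\dot\phi|^2\big)\,.
\]
As $\dot\phi=O(|\dot t|+|\dot\zeta|+|\dot\nu|)$, the lemma follows on taking first $s$, and then $|t|$, small.
\end{proof}

\section{An obstruction to smoothness}\label{S:eg}

In this section we prove Theorem \ref{T:eg}. The set $Y$ will be the union of the three coordinate planes in $\bC^3$. The Levi form at the origin of a $\cC^2$ function is determined by its restrictions to these planes, and we will find that it is indefinite.

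\subsection{The family}

The elliptic curves $E_q=\{v^2=u(u^2-2u+q)\}$ have singular fibres of Kodaira types $I_2$, $I_1$ and $III^*$ at $q=0,1,\infty$. Let $S_t$ be the elliptic surface over the $x$--line obtained by the base change
\[
  q \ = \ q_t(x) \ = \ \frac{(x-t_1)^2(x-t_2)^2(x-t_3)^2}{x}\,.
\]
For general $t$, it has fibres $III^*$ at $x=0,\infty$, fibres $I_4$ at the $t_i$, and six fibres $I_1$. So $p_g=2$ and $b_2=34$. The holomorphic two-forms are spanned by
\[
  \Omega_0 \ = \ \frac{dx}{x}\wedge\frac{du}{v}\,,\qquad
  \Omega_1 \ = \ dx\wedge\frac{du}{v}\,.
\]
Let $V\subset H^2(S_t)=H_2(S_t)$ be the orthogonal complement of the zero section and the fibre components. It has rank $34-25=9$, and defines a polarized variation with Hodge numbers $(2,5,2)$.

We represent classes of $V_\bQ$, in the usual way, by closed one-chains on the $x$--line with coefficients in $H_1(E_q,\bQ)$. A chain may end on a vanishing cycle at a singular fibre. Chains with disjoint supports are orthogonal.

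\subsection{Cycles}

Let $t$ be small, with $\tau=(t_1t_2t_3)^2\ne0$. On $|x|\ge\frac12$ the function $q_t$ is close to $x^5$. On $|x|\le2|\tau|$ it is close to $1/x'$, where $x=\tau x'$. By the maximum principle, $|q_t|\le\frac23$ on the annulus in between. So the only components of the discriminant through $t=0$ are the planes $t_i=0$ and $t_i=t_j$. Moreover, the cycle $\delta$ that vanishes at $q=0$ is single-valued on the annulus. Its period $\varpi(q)=\int_\delta du/v$ is holomorphic for $|q|<1$, and we scale the forms so that $\varpi(0)=1$. We use the following classes.
\begin{ilist}
\item Let $\gamma$ be the circle $|x|=\frac12$, with coefficient $\delta$.
\item The monodromy at $x'=0$ does not have eigenvalue one. So there is a chain in $|x'|\le2$ with boundary $\delta$ at $x'=2$; in the coordinate $x'$ we may take it independent of $t$. Adding a path in the annulus from $2\tau$ to $t_i$, with coefficient $\delta$, gives a class $\alpha_i$. Changing the path changes $\alpha_i$ by a multiple of $\gamma$.
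\item The base change by $x^5$ is a K3 surface with singular fibres $I_{10}$, $III^*$ and five $I_1$. Its analog of $V$ has rank four, and is represented by closed chains in $|x|>\frac12$. These persist for small $t$, and span a nondegenerate subspace $V'\subset V_\bQ$ orthogonal to $\gamma$ and the $\alpha_i$.
\end{ilist}

The periods over $\gamma$ and $V'$ are holomorphic near $t=0$. On $Y=\{t_1t_2t_3=0\}$, the function $q_t$ is a polynomial vanishing at $x=0$. So there
\begin{equation}\label{E:per1}
  \int_\gamma\Omega_0 \ = \ 2\pi\bi\,,\qquad \int_\gamma\Omega_1 \ = \ 0\,.
\end{equation}
As one coordinate $t_j$ tends to zero in a sector, $\int_{\alpha_i}\Omega_0=O(\log|t_j|)$, while
\begin{equation}\label{E:per2}
  \int_{\alpha_i}\Omega_1 \ \longrightarrow \ \int_0^{t_i}\varpi(q_t(x))\,dx \ = \ t_i+O(|t|^6)\,.
\end{equation}
It follows that the isotropic class $\gamma$ is nonzero, and that the $\alpha_i$ are independent modulo $\gamma$. Counting dimensions gives
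\[
  \gamma^\perp/\gamma \ = \ V'\,\oplus\,\mathrm{span}\{\alpha_1,\alpha_2,\alpha_3\}\,.
\]

\subsection{Monodromy}

The monodromy near $t=0$ fixes $\gamma$ and acts trivially on $\gamma^\perp/\gamma$. An isometry with these properties has the form $\exp N$, where
\[
  N(z) \ = \ (z\cdot n)\,\gamma-(z\cdot\gamma)\,n\,,\qquad n\in\gamma^\perp/\gamma\,,
\]
and is determined by its action on $\gamma^\perp$. A loop about $t_i=t_j$ fixes $V'$ and the $\alpha$'s. So it acts trivially, and the variation extends across these planes \cite[\S9]{Gri}.

As $t_j$ turns once about zero, $\tau$ turns twice. So $\alpha_i\mapsto\alpha_i+(\delta_{ij}-2)\gamma$, and the corresponding vector $n_j$ satisfies
\begin{equation}\label{E:n}
  n_j\cdot\alpha_i \ = \ \delta_{ij}-2\,.
\end{equation}
Take $|t_j|$ much smaller than the other two coordinates. Then this loop alters a chain only inside a small disc containing three singular fibres, of types $III^*$, $I_1$ and $I_4$. The closed chains in that disc span a space of dimension at most $(2+1+1)-2=2$, and it contains $\gamma$ and $\alpha_j$. Hence $n_j=c_j\alpha_j$. By \eqref{E:n} and the symmetry of the intersection form, the $c_j$ equal a single constant $c\ne0$. So
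\begin{equation}\label{E:gram}
  (\alpha_i\cdot\alpha_j) \ = \ c^{-1}(\delta_{ij}-2)\,,\qquad
  (\alpha_i\cdot\alpha_j)^{-1} \ = \ c\,\big(\delta_{ij}-\tfrac25\big)\,.
\end{equation}

If the $a_j\ge0$ are not all zero, then $(\sum a_jn_j)^2=c\,\big(\sum a_j^2-2(\sum a_j)^2\big)\ne0$. So every point of $Y$ has Jordan type $(3,1^6)$, with weight filtration
\[
  W_0 \ = \ W_1 \ = \ \bQ\gamma\,,\qquad W_2 \ = \ W_3 \ = \ \gamma^\perp\,.
\]

To obtain $\olB$, choose a simple normal crossing compactification that is unchanged near $t=0$. Then pass to a Kawamata cover, \'etale over $t=0$, that makes the monodromy about the remaining boundary components unipotent. Let $A$ be the fibre through a point over $t=0$. Near that point, $Y$ is the set in Theorem \ref{T:main}.

\subsection{The Levi form}

Along $Y$, the Hodge structure on $\Gr^W_2=\gamma^\perp/\gamma$ has $h^{2,0}=1$. Its $(2,0)$--line is the limit of the images of the lines $F^2\cap W_2$. These are spanned by
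\[
  \Omega_1-\Big(\int_\gamma\Omega_1\Big/\int_\gamma\Omega_0\Big)\,\Omega_0\,.
\]
By \eqref{E:per1}, the periods of the second term over $\gamma^\perp$ are $O(t_j\log|t_j|)$ as $t_j\to0$. So the limit is spanned by the vector $\Pi(t)$ whose periods over the $\alpha_i$ are \eqref{E:per2}, and whose component $\Pi'(t)\in V'_\bC$ is that of $\Omega_1$. It is holomorphic on each coordinate plane.

On the chains representing $V'$ we have
\[
  q_t(x) \ = \ \big(x-\tfrac25(t_1+t_2+t_3)\big)^5+O(|t|^2)\,.
\]
Translation in $x$ preserves $dx$, and so $\Pi'(t)=\Pi'(0)+O(|t|^2)$. Also $\Pi'(0)\cdot\overline{\Pi'(0)}>0$, as $\Pi'(0)$ is the period of the K3 surface.

The quotients $\Gr^W_0$ and $\Gr^W_4$ have rank one. So on each plane $-\log h_Y$ is the sum of $-2\log(\Pi\cdot\overline\Pi)$ and a pluriharmonic function. By \eqref{E:per2} and \eqref{E:gram}, its Levi form at the origin is the restriction of
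\begin{equation}\label{E:levi}
  \frac{-2c}{\Pi'(0)\cdot\overline{\Pi'(0)}}\,
  \Big(|dt_1|^2+|dt_2|^2+|dt_3|^2-\tfrac25\,|dt_1+dt_2+dt_3|^2\Big)\,.
\end{equation}
Each entry of a Levi matrix involves at most two coordinates. So every $\cC^2$ extension of $-\log h_Y$ has Levi form \eqref{E:levi} at the origin. The form in parentheses has eigenvalues $1,\frac15$ on each coordinate plane, but eigenvalues $1,1,-\frac15$ on $\bC^3$. It is indefinite, so the extension is not psh. \hfill\qed

\appendix
\section{Two lemmas from complex analysis}

\begin{lemma}\label{L:holder}
Let $\mu:M\to M'$ be a surjective holomorphic map of compact complex manifolds. If $v\circ\mu$ is H\"older continuous, then so is $v$.
\end{lemma}

\begin{proof}
By the {\L}ojasiewicz inequality, the distance from $(x,y)\in M\times M$ to $M\times_{M'}M$ is at most $C\,\mathrm{dist}(\mu x,\mu y)^s$ for some $s>0$. The function $v(\mu x)-v(\mu y)$ is H\"older continuous on $M\times M$, and vanishes on $M\times_{M'}M$.
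\end{proof}

Let $S\subsetneq\bP^d$ be a closed subvariety, possibly reducible. Choose a composition $\mu:M\to\bP^d$ of blow-ups, with smooth centers over $S$, such that $E=\mu^{-1}(S)=E_1\cup\cdots\cup E_m$ is a simple normal crossing divisor. The class $\mu^*\cO(1)-\sum a_iE_i$ is ample for some $a_i\ge0$. Ampleness is an open condition, and is preserved when the vector $(a_i)$ is scaled down. So there is an invertible $m\times m$ rational matrix $(a_{il})$, with $0<a_{il}<1/2d$, such that each $\mu^*\cO(1)-\sum_ia_{il}E_i$ is ample. Hence there are functions $\sigma_1,\ldots,\sigma_m$ on $M\setminus E$, locally of the form
\[
  \sigma_l \ = \ \sum_ia_{il}\log|t_i|^2+(\hbox{smooth})\,,\qquad E_i=\{t_i=0\}\,,
\]
such that $\omega_l=\mu^*\omega+\bi\ddb\sigma_l$ extends to a K\"ahler form on $M$. These choices depend only on $S$.

\begin{lemma}\label{L:ext}
Let $u:S\to\bR$ be continuous. Suppose that $u\circ\mu$ is smooth and $\mu^*\omega$--psh on each $E_i$. Then $u$ extends to a H\"older continuous $\omega$--psh function $\hat u$ on $\bP^d$ that is smooth off $S$. Near $E$ we have
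\begin{equation}\label{E:log}
  \hat u\circ\mu \ = \ \log\big(e^w+e^{\sigma_1}+\cdots+e^{\sigma_m}\big)\,,
\end{equation}
with $w$ smooth on $M$.
\end{lemma}

\begin{proof}
Extend $u\circ\mu$ from $E$ to a smooth function $w$ on $M$. This is done locally by inclusion--exclusion over the coordinate hyperplanes, and globally by a partition of unity. Let $v$ be the right-hand side of \eqref{E:log}. It is H\"older continuous, and equals $u\circ\mu$ on $E$. Set $\beta=\mu^*\omega+\bi\ddb w$, $p_0=e^{w-v}$ and $p_l=e^{\sigma_l-v}$. Differentiating on $M\setminus E$, and discarding some nonnegative terms, we obtain
\begin{equation}\label{E:ddb}
  \mu^*\omega+\bi\ddb v \ \ge \ p_0\,\beta+\sum_{l=1}^mp_l\,
  \Big(\omega_l+p_0\,\bi\,\partial(\sigma_l-w)\wedge\overline\partial(\sigma_l-w)\Big)\,.
\end{equation}

Take coordinates centered at a point of $E$, with $E=\{t_1\cdots t_k=0\}$. Write the forms as matrices in the frame $t_1\partial_1,\ldots,t_k\partial_k,\partial_{k+1},\ldots,\partial_d$. These vector fields are tangent to each $E_i$. So the matrix of $\beta$, which is smooth, is semipositive along $E$. Therefore
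\[
  \beta \ \ge \ -C\min_{i\le k}|t_i| \ \ge \ -C\,|t_1\cdots t_k|^{1/d}\,.
\]
The matrices in parentheses in \eqref{E:ddb} are continuous and semipositive. Their sum is positive definite at the origin. Indeed, there $p_0=1$, the kernel of $\omega_l$ is spanned by the $t_i\partial_i$, and the matrix $\partial(\sigma_l-w)(t_i\partial_i)=a_{il}$ has rank $k$. Finally $p_l\ge c\,|t_1\cdots t_k|^{2\max a_{il}}$, and $2\max a_{il}<1/d$. So \eqref{E:ddb} is positive near the origin. Thus $v$ is $\mu^*\omega$--psh on a neighborhood of $E$.

Choose $C'$ so that $\sigma_1+C'\ge v+1$ outside a smaller neighborhood. Then $\rmax(v,\sigma_1+C')$ is $\mu^*\omega$--psh on $M$, is smooth off $E$, and equals $v$ near $E$. It descends to a function $\hat u$ on $\bP^d$, which is H\"older continuous by Lemma \ref{L:holder}. As $\hat u$ is continuous, and $\omega$--psh off $S$, it is $\omega$--psh.
\end{proof}

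\end{document}
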